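\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\parskip 2pt

\title{Sharp bounds on the complexity of \lowercase{h}-cobordisms}
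\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a homology class in a smooth, closed, simply-connected $4$-manifold, represented by an immersed sphere with $c\geq 1$ double points. The h-cobordism corresponding to the reflection in $\sigma$ has complexity at most $2c$ if $\sigma^2=\pm2$, and at most $4c-2$ if $\sigma^2=\pm1$. We show that the first bound is attained for every odd $c$. The proof rests on an optimal form of a theorem of Morgan and Szab\'o: an h-cobordism that changes a mod $2$ Seiberg--Witten invariant of formal dimension $d$ has complexity at least $2d+2$.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy equivalent closed, simply-connected $4$-manifolds\footnote{All manifolds are smooth and oriented.} are h-cobordant, by Wall \cite{Wall}. The h-cobordism is a topological product by Freedman \cite{Freedman}, but Donaldson \cite{Donaldson} showed that it may fail to be a smooth one. Morgan and Szab\'o \cite{MS} measured this failure by the \emph{complexity} $\cC(W)$ of the h-cobordism $W$, the least number of excess intersections between the belt spheres of its $2$-handles and the attaching spheres of its $3$-handles (Definition \ref{def:complexity}). They proved that it is unbounded, by a non-effective argument.

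A class $\sigma\in H_2(X)$ of square $\pm1$ or $\pm2$ determines a reflection of $H_2(X)$, and hence an h-cobordism $W_\sigma$ from $X$ to itself. Let $c_\sigma$ be the least number of double points of an immersed sphere representing $\sigma$. Schwartz \cite{Schwartz} proved that $\cC(W_\sigma)$ is at most $2c_\sigma+1$ when $\sigma^2=\pm2$, and at most $4c_\sigma+1$ when $\sigma^2=\pm1$. Since complexity is even, these bounds amount to $2c_\sigma$ and $4c_\sigma$. Our main result lowers the second and shows that the first is then best possible. We write $h,e_0,e_1,\dots$ for the standard basis of $H_2(\CP\# n\CPb)$.

\begin{theorem}\label{main1}
Let $X$ be a closed, simply-connected $4$-manifold, and let $\sigma\in H_2(X)$ have $c_\sigma\geq1$. Then
\begin{enumerate}[(i)]
\item $\cC(W_\sigma)\leq 2c_\sigma$ if $\sigma^2=\pm2$, and
\item $\cC(W_\sigma)\leq 4c_\sigma-2$ if $\sigma^2=\pm1$.
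\end{enumerate}
Moreover, for odd $c\geq1$ and $s\in\{1,2\}$, the class
\[
\sigma_{c,s}=(c+2)h-ce_0-e_1-\dots-e_{4c+4+s}\ \in\ H_2\big(\CP\#(4c+5+s)\CPb\big)
\]
has square $-s$ and satisfies $c_{\sigma_{c,s}}=c$ and $\cC(W_{\sigma_{c,s}})\geq2c$. In particular, equality is attained in \textup{(i)} for every odd value of $c_\sigma$, and in \textup{(ii)} for $c_\sigma=1$.
\end{theorem}

Thus every positive integer congruent to $2$ mod $4$ is the complexity of an explicit h-cobordism. As far as we know, no complexity greater than $2$ had been computed before. The lower bound comes from the following theorem, in which $d(K)$ denotes the formal dimension of the Seiberg--Witten moduli space.

\begin{theorem}\label{main2}
Let $W$ be an h-cobordism between closed, simply-connected $4$-manifolds with $b^+\geq1$. Suppose that the mod $2$ Seiberg--Witten invariants of a characteristic class $K$ differ on the two ends of $W$, in corresponding chambers if $b^+=1$. Then
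\[
\cC(W)\geq 2d(K)+2 .
\]
Equality is attained for every even value $d(K)\geq0$.
\end{theorem}

This gives effective versions of the main theorem of \cite{MS} and of the two corollaries in \cite{Schwartz}.

\begin{corollary}\label{cor1}
Let $X$ be homeomorphic to $\CP\# n\CPb$, and let $\sigma\in H_2(X)$ be characteristic of square $-1$ or $-2$. Then $\cC(W_\sigma)\geq\frac12(n+\sigma^2-5)$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $X$ be homeomorphic to $\CP\# n\CPb$, and let $\sigma\in H_2(X)$ be characteristic of square at least $-2$. Then $c_\sigma\geq\frac14(n+\sigma^2-5)$.
\end{corollary}

Morgan and Szab\'o \cite[Theorem 1.2]{MS} showed that the dimension $d(K)$ in Theorem \ref{main2} is bounded by some function of the complexity. Ladu \cite{Ladu1} refined this to a bound by the $U$-torsion order of an element of monopole Floer homology. In \cite{Ladu2} he computed that order in complexity $2$, and so obtained explicit h-cobordisms of complexity at least $4$. Our proof uses Floer homology in a similar way, but avoids computing it by trading intersection points for genus. The resulting exponent $\lceil g/2\rceil$ is familiar from the adjunction inequalities of Ozsv\'ath and Szab\'o \cite{OS00}, from Rasmussen's genus bound \cite{Rasmussen}, and from the twisted correction terms of Behrens and Golla \cite{BG}. We obtain it from a relation of Zemke \cite{Zemke}. Tubes on surfaces are related to powers of $U$ in a comparable way by Juh\'asz and Zemke \cite{JZ}. The construction behind our upper bounds is a variant of Schwartz's. Estimates like Corollary \ref{cor2} can also be drawn from adjunction inequalities; see \cite{FS}, \cite{Ruberman}.

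Two cases are not settled here. For even $c$, the largest complexity arising in (i) with $c_\sigma\leq c$ is either $2c-2$ or $2c$, and we do not decide which. In (ii), a factor of almost $2$ remains between the upper bound and our examples when $c>1$.

\section{Preliminaries}

\begin{definition}\label{def:complexity}
A \bit{sphere system} consists of a closed, connected $4$-manifold $M$ with $H_1(M)=0$ and two families $\bA=A_1\sqcup\dots\sqcup A_n$ and $\bB=B_1\sqcup\dots\sqcup B_n$ of disjointly embedded spheres of square zero, meeting transversally, with $A_i\cdot B_j=\delta_{ij}$. Write
\[
|A_i\cap B_j|=\delta_{ij}+2k_{ij},\qquad k=\sum_{i,j}k_{ij},
\]
and call $2k$ the \bit{excess}. The \bit{ends} $X_0$ and $X_1$ of the system are obtained from $M$ by surgery on $\bA$ and on $\bB$, respectively. Both have $H_1=0$, and both have second homology identified with the orthogonal complement $L\subset H_2(M)$ of all the $A_i$ and $B_j$.

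An h-cobordism $W$ between closed, simply-connected $4$-manifolds has a handle decomposition with only $2$- and $3$-handles whose belt and attaching spheres form a sphere system in the middle level. The identification $H_2(X_0)\cong L\cong H_2(X_1)$ is then the one induced by $W$. The \bit{complexity} $\cC(W)$ is the least excess of such a decomposition.
\end{definition}

\begin{definition}
For $\sigma\in H_2(X)$ of square $\pm1$ or $\pm2$, the \bit{reflection} in $\sigma$ is the isometry $\rho_\sigma(x)=x-2\frac{x\cdot\sigma}{\sigma\cdot\sigma}\,\sigma$. Up to diffeomorphism rel boundary, there is exactly one h-cobordism from $X$ to $X$ inducing a given isometry \cite{Lawson}, \cite{Kreck}. We denote the one inducing $\rho_\sigma$ by $W_\sigma$.
\end{definition}

\begin{definition}
Suppose that an embedded surface $A$ meets a surface $B$ at two points of opposite sign, joined by an arc in $A$ that meets $B$ nowhere else. To \bit{tube $B$ along $A$} is to delete small disks from $B$ around the two points and to glue in the normal circle bundle of $A$ over the arc. This removes both intersection points and preserves the homology class of $B$.
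\end{definition}

\begin{remark}\label{rem:SW}
Let $X$ be closed, with $H_1(X)=0$ and $b^+\geq1$. We identify spin$^c$ structures with characteristic classes $K$, put $d(K)=\frac14(K^2-2\chi(X)-3\operatorname{sign}(X))$, and write $SW_X(K)\in\F=\Z/2$ for the mod $2$ Seiberg--Witten invariant. It is zero unless $d(K)$ is even and non-negative. If $b^+=1$, it depends on a choice of chamber, that is, of a component of the positive cone in $H_2(X;\mathbb R)$. For $d(K)$ even and non-negative, the two invariants $SW^\pm_X$ satisfy the conjugation and wall-crossing formulas \cite{KM94}, \cite{KM}
\begin{equation}\label{eq:wall}
SW_X^+(-K)=SW_X^-(K)=SW_X^+(K)+1 .
\end{equation}
\end{remark}

We now list the facts from Floer theory that we use. Coefficients are in $\F$. Every $3$-manifold $Y$ below is connected with torsion-free first homology, so it has a unique torsion spin$^c$ structure. Let $\cH(Y)$ denote either $HF^-(Y)$ or $\HM_*(Y)$ in that structure. It is a graded module over
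\[
\Lambda(Y)=\F[U]\otimes\Lambda^*H_1(Y),
\]
where $U$ has degree $-2$ and $H_1(Y)$ has degree $-1$. Let $\epsilon\colon\Lambda(Y)[U^{-1}]\to\F[U,U^{-1}]$ be the homomorphism that kills $H_1(Y)$.

\begin{remark}\label{rem:both}
The following hold in both theories \cite{OS06}, \cite{KM}.

\noindent{\bf (a)} A spin$^c$ cobordism $Z$ from $Y$ to $Y'$ induces a $U$-linear map $F_Z$. If $\gamma\in H_1(Y)$ and $\gamma'\in H_1(Y')$ are homologous in $Z$, then $F_Z(\gamma x)=\gamma'F_Z(x)$. These maps compose whenever the spin$^c$ structure on the union is determined by its restrictions. A spin$^c$ manifold $V$ with boundary $Y$ has a relative invariant $z_V=F_{V-B^4}(1)\in\cH(Y)$.

\noindent{\bf (b)} If $N=\natural^b(S^1\times B^3)$ is a $1$-handlebody, then $\cH(\partial N)$ is freely generated over $\Lambda(\partial N)$ by $\Theta=z_N$. If $V=\natural^n(S^2\times D^2)\,\natural\,\natural^r(S^1\times B^3)$ carries the spin$^c$ structure with $c_1=0$, then $z_V=\mu_1\cdots\mu_n\Theta$. Here $\mu_j$ is a meridian of the $j$th sphere, and $\partial V$ is regarded as the boundary of the $1$-handlebody obtained by surgery on the spheres.

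\noindent{\bf (c)} By Kutluhan, Lee and Taubes \cite{KLT}, $HF^-(Y)$ and $\HM_*(Y)$ are isomorphic as relatively graded $\Lambda(Y)$-modules. We do not assume that this isomorphism respects cobordism maps.
\end{remark}

\begin{remark}\label{rem:glue}
Let $E$ be a compact, connected spin$^c$ $4$-manifold with boundary $-Y$ and $b^+(E)\geq1$, with a chosen chamber if $b^+(E)=1$. The mixed map $\overrightarrow{HM}(E-B^4)$ of Kronheimer and Mrowka gives a linear map $\Phi_E\colon\HM_*(Y)\to\F$ with the following properties.

\noindent{\bf (a)} $\Phi_E(\gamma x)=0$ if $\gamma\in H_1(Y)$ is null-homologous in $E$.

\noindent{\bf (b)} Let $E=Z\cup_{Y'}E'$, where $Z$ is a cobordism from $Y$ to $Y'$. If $b^+(E')=b^+(E)$, the chambers correspond, and $H^1(Z)\to H^1(Y')$ is onto, then $\Phi_E=\Phi_{E'}\circ F_Z$.

\noindent{\bf (c)} If $E=X-B^4$, then $\Phi_E(U^j)$ equals $SW_X(K)$ when $2j=d(K)$, and is zero otherwise.

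For $b^+\geq2$, see \cite[Theorem 3.5.3 and Proposition 3.6.1]{KM}. The construction in \cite[Section 27]{KM} uses that hypothesis only to exclude reducible solutions in one-parameter families. When $b^+=1$, one excludes them in the usual way, by adding a large multiple of $\omega^+$ to the perturbation. Here $\omega$ is a compactly supported closed $2$-form dual to a class in the chosen cone, supported in $E'$ in the case of (b). The gluing formula for $b^+=1$ is also used in \cite{Ladu2}.
\end{remark}

\begin{remark}\label{rem:HF}
We need four further facts about Heegaard Floer homology. Gradings are normalized so that $1\in HF^-(S^3)$ has degree $0$. Then $F_Z$ has degree $\frac14(c_1^2-2\chi(Z)-3\operatorname{sign}(Z))$, and $\Theta$ has degree $b/2$.

\noindent{\bf (a)} For a null-homologous knot in $Y'$, with surgeries $Y'_{-1}$ and $Y'_0$, there is an exact triangle
\[
\cdots\to\mathbf{HF}^-(Y')\to\mathbf{HF}^-(Y'_{-1})\to\mathbf{HF}^-(Y'_0)\to\mathbf{HF}^-(Y')\to\cdots
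\]
\cite{OS04}, \cite{MO}. The groups are completed with respect to $U$ and summed over all spin$^c$ structures, and the non-torsion structures contribute only $U$-torsion. Each map is the sum of the maps induced by the spin$^c$ structures on a $2$-handle cobordism.

\noindent{\bf (b)} (Zemke \cite[Theorem 1.5]{Zemke}.) Let $\Sigma\subset Z$ be a closed surface, divided by a simple closed curve into connected pieces $\Sigma_w$ and $\Sigma_z$ of genera $g_w$ and $g_z$. If $\langle c_1(\fs),\Sigma\rangle-\Sigma\cdot\Sigma+2g_z-2g_w=0$, then
\[
F_{Z,\fs}(\xi(\Sigma_w)\otimes-)=F_{Z,\fs-PD[\Sigma]}(\xi(\Sigma_z)\otimes-).
\]
Here $\xi=\prod_t(U+a_t\wedge b_t)$, taken over a standard symplectic basis of the piece in question, acts through $\F[U]\otimes\Lambda^*(H_1(Z)/\mathrm{Tors})$.

\noindent{\bf (c)} (Lidman \cite{Lidman}; see \cite[Theorem 3.2]{LR}.) If the triple cup product on $H^1(Y;\Z)$ vanishes, then $U^{-1}HF^-(Y)$ is a free graded module of rank one over $\Lambda(Y)[U^{-1}]$.

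\noindent{\bf (d)} The Floer complex of a connected sum is the tensor product over $\F[U]$ of the complexes of the summands, compatibly with gradings and $H_1$-actions \cite{OS04}, \cite{LR}.
\end{remark}

\begin{definition}
A \bit{block of genus $g$} is a $4$-manifold $Q$ obtained by attaching one $2$-handle to a $1$-handlebody $N$, subject to two conditions.
\begin{enumerate}
\item The attaching circle bounds an embedded surface of genus $g$ in $N$, which together with the core of the $2$-handle forms a closed surface $\Sigma$ of square zero.
\item The surface in $N$ has a standard symplectic basis $a_1,b_1,\dots,a_g,b_g$ in which every $a_t$ is null-homologous in $N$.
\end{enumerate}
Then $H_2(Q)=\Z[\Sigma]$ and $H_1(\partial Q)\cong H_1(N)\oplus\Z\mu$, where $\mu$ is the belt circle of the $2$-handle. We give $Q$ the spin$^c$ structure with $c_1=0$.
\end{definition}

\section{Results}

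We begin with the upper bounds, keeping track of the signs of the double points. Reversing the orientation of $X$ changes neither $c_\sigma$ nor $\cC(W_\sigma)$, so parts (i) and (ii) of Theorem \ref{main1} follow from the next statement.

\begin{proposition}\label{prop:upper}
Let $\sigma\in H_2(X)$ have square $-s$, and suppose that it is represented by an immersed sphere $\Sigma$ with $p$ positive and $q$ negative double points. Then
\[
\cC(W_\sigma)\leq
\begin{cases}
2\max\{p,\,q-1\}&\text{if }s=2,\\
\max\{4p-2,\,4q-4,\,0\}&\text{if }s=1.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $P$ be the $S^2$-bundle over $S^2$ obtained by compactifying the fibers of the complex line bundle of Euler number $2-s$. Denote a fiber by $G$, the zero section by $S_0$, and the section at infinity by $S_\infty$. By prescribing zeros and poles, choose a section $S$ with
\[
S\cdot S_0=1+p-q,\qquad S\cdot S_\infty=s-1+p-q,
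\]
meeting each of $S_0$ and $S_\infty$ transversally in points of a single sign. Then $S\cdot S=s+2(p-q)$, which is the negative of the normal Euler number of $\Sigma$.

Put $M=X\#P$, with the sum taken away from these surfaces. The connected sum $S\#\Sigma$ is an immersed sphere of normal Euler number zero that meets a general fiber once. Remove its $p+q$ double points by the Norman trick \cite{Norman}, using one new fiber for each, along arcs that avoid $S_0$, $S_\infty$ and $G$. The result is an embedded sphere $A$ of square zero that meets $G$ exactly once. Each fiber used meets $S_0$ and $S_\infty$ once, so
\begin{equation}\label{eq:count}
|A\cap S_0|=|1+p-q|+p+q,\qquad |A\cap S_\infty|=|s-1+p-q|+p+q .
\end{equation}
Since $A-\sigma\in H_2(P)$, $A\cdot G=1$ and $A\cdot A=0$, we have $A=S_0+(s-1)G+\sigma$ in homology. In particular, $A\cdot S_0=1$ and $A\cdot S_\infty=s-1$.

A neighborhood of $A\cup G$ is a punctured $S^2\times S^2$, which becomes a ball after surgery on either sphere. Surgery on $A$ therefore gives the same manifold as surgery on $G$, namely $X$. Under this identification, $x\in H_2(X)$ corresponds to the class
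\[
\tilde x=x-(x\cdot\sigma)G\in H_2(M),
\]
which is orthogonal to $A$ and $G$.

In each case below we find a sphere $B$ of square zero with $A\cdot B=1$, on which surgery also gives $X$, with $x\in H_2(X)$ now corresponding to $x\in H_2(M)$. Attaching $3$-handles to the two sides of $M\times I$ along $A$ and $B$ then gives an h-cobordism $W$ from $X$ to $X$, with $H_2(W)=H_2(M)/\langle A,B\rangle$. It equals $W_\sigma$ provided that $\tilde x=\rho_\sigma(x)$ in $H_2(W)$.

\smallskip\noindent\bit{Case 1: $s=2$.}
Take $B=S_0$. Surgery on $B$ turns $P=S^2\times S^2$ into $S^4$, and so turns $M$ into $X$. In $H_2(W)$ we have $G=-\sigma$, whence $\tilde x=x+(x\cdot\sigma)\sigma=\rho_\sigma(x)$. By \eqref{eq:count}, $|A\cap B|=2\max\{p,q-1\}+1$.

\smallskip\noindent\bit{Case 2: $s=1$.}
Now $P=\CP\#\CPb$, the disjoint spheres $S_0$ and $S_\infty$ have squares $1$ and $-1$, and $G=S_0-S_\infty$ in homology. Let $B$ be the oriented connected sum of $S_0$ and $S_\infty$ along \emph{any} arc in $M$. A regular neighborhood of the two spheres and the arc is a punctured $\CP\#\CPb$, in which $B$ is a fiber of a ruling. Surgery on $B$ replaces this neighborhood by a ball. This amounts to blowing down both spheres, and so gives $X$. In $H_2(W)$ we have $S_0=-\sigma$ and $S_\infty=\sigma$. Hence $G=-2\sigma$ and $\tilde x=x+2(x\cdot\sigma)\sigma=\rho_\sigma(x)$.

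It remains to choose the arc. If $p=q=0$, a general arc gives $|A\cap B|=1$. Otherwise $A\cap S_\infty$ is non-empty, and it contains a negative point because $A\cdot S_\infty=0$. Since $A\cap S_0$ contains a positive point, we may form $B$ by tubing $S_0\cup S_\infty$ along $A$ between these two points. By \eqref{eq:count},
\[
|A\cap B|=|1+p-q|+|p-q|+2(p+q)-2 .
\]
This is $4p-1$ if $p\geq q$, and $4q-3$ if $p<q$.
\end{proof}

For the lower bound we need two lemmas about blocks. The first takes place in Heegaard Floer homology, and the second carries it over to monopole Floer homology.

\begin{lemma}\label{lem:block}
Let $Q$ be a block of genus $g$ with boundary $Y$, and let $m=\lceil g/2\rceil$. There is an element $y\in HF^-(Y)$ of degree $\frac12b_1(Y)-2m$ that freely generates $U^{-1}HF^-(Y)$ over $\Lambda(Y)[U^{-1}]$.
\end{lemma}

\begin{proof}
The manifold $Y$ is $0$-surgery on a null-homologous knot in $\partial N$. Let $Q'$ be obtained by attaching the $2$-handle with framing $-1$ instead. The surface $\Sigma$ becomes a surface $\Sigma'\subset Q'$ of square $-1$. For $j\in\Z$, let $z_j\in HF^-(\partial Q')$ be the relative invariant of $Q'$ in the spin$^c$ structure with $\langle c_1,\Sigma'\rangle=2j+1$.

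We may add trivial handles to $\Sigma'$, and then divide it so that each pair $a_t,b_t$ lies on one side. Since all the $a_t$ are null-homologous in $Q'$, the classes $\xi$ in Remark \ref{rem:HF}(b) are just powers of $U$. Thus
\[
U^{g_w}z_{j-1}=U^{g_z}z_j\qquad\text{whenever } g_w,g_z\geq0,\quad g_w-g_z=j,\quad g_w+g_z\geq g .
\]
Taking $g_w=g_z=m$ gives $U^m(z_0+z_{-1})=0$. For $j\geq1$, taking $(g_w,g_z)=(m+j,m)$ and $(m,m+j)$ gives $U^mz_j=U^{m+j}z_{j-1}$ and $U^mz_{-j-1}=U^{m+j}z_{-j}$. By induction, $U^m(z_j+z_{-j-1})=0$ for all $j\geq0$.

Consider the exact triangle of Remark \ref{rem:HF}(a) with $Y'=\partial N$. Its first map sends $U^m\Theta$ to $U^m\sum_jz_j=0$. So $U^m\Theta$ is the image of some $y\in\mathbf{HF}^-(Y)$ under the third map, which is induced by the cobordism $C$ obtained by attaching a $2$-handle along $\mu$. As $\mathbf{HF}^-(\partial N)$ has no $U$-torsion, we may assume that $y$ lies in the torsion spin$^c$ structure. That structure extends uniquely over $C$, and $F_C$ has degree $-\frac12$. We may therefore take $y\in HF^-(Y)$ homogeneous, of degree $\frac12b_1(N)-2m+\frac12=\frac12b_1(Y)-2m$.

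For $\alpha,\beta\in H^1(Q)$, the product $\alpha\cup\beta$ evaluates to zero on $\Sigma$, because $\alpha$ and $\beta$ vanish on every $a_t$. Hence $\alpha\cup\beta=0$. The image of $H^1(Q)$ has corank one in $H^1(Y)$, so the triple cup product of $Y$ vanishes. By Remark \ref{rem:HF}(c), we can write $y=\xi y_0$, where $y_0$ is a homogeneous free generator of $U^{-1}HF^-(Y)$ and $\xi$ is homogeneous. If $\epsilon(\xi)$ were zero, then $F_C(y)=U^m\Theta$ would lie in $H_1(\partial N)\cdot U^{-1}HF^-(\partial N)$, which is false. So $\epsilon(\xi)$ is a power of $U$, and $\xi$ is a unit.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Q$ be a boundary sum of blocks of genera $g_1,\dots,g_n$, with surfaces $\Sigma_1,\dots,\Sigma_n$, and put $m=\sum_j\lceil g_j/2\rceil$. Suppose that $Q$ lies in the interior of $V=\natural^n(S^2\times D^2)\,\natural\,\natural^r(S^1\times B^3)$, with $\Sigma_j$ homologous to the $j$th sphere. Let $Z=V-\inte Q$, and let all spin$^c$ structures be restricted from the one on $V$ with $c_1=0$. Then $H_1(\partial V)\to H_1(Z)$ is an isomorphism, and there is $y\in\HM_*(\partial Q)$ such that
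\[
F_Z(y)=\eta\,\Theta\qquad\text{with}\qquad\epsilon(\eta)=U^m .
\]
\end{lemma}

\begin{proof}
Put $Y=\partial Q$. The map $H_2(V,\partial V)\to H_2(V,Z)\cong H_2(Q,Y)$ is dual to the restriction $H^2(V)\to H^2(Q)$, which is an isomorphism. Comparing the exact sequences of $(V,\partial V)$ and $(V,Z)$ shows that $H_1(\partial V)\cong H_1(Z)$. We thus obtain a map $\iota\colon H_1(Y)\to H_1(\partial V)$, which takes the belt circle $\mu_j$ of the $j$th block to the meridian of the $j$th sphere. In both Floer theories, $F_Z(\xi x)=\iota(\xi)F_Z(x)$. Write $\nu=\mu_1\cdots\mu_n$. The injectivity of $H^2(V)\to H^2(Q)$ lets us apply the composition law, which gives
\begin{equation}\label{eq:comp}
F_Z(z_Q)=z_V=\iota(\nu)\,\Theta .
\end{equation}

By Lemma \ref{lem:block} and Remark \ref{rem:HF}(d), there is $y\in HF^-(Y)$ of degree $\frac12b_1(Y)-2m$ that freely generates $U^{-1}HF^-(Y)$. Write $y$ also for its image in $\HM_*(Y)$ under the isomorphism of Remark \ref{rem:both}(c). The set
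\[
I=\{\epsilon(\xi)\ :\ \xi\in\Lambda(Y)[U^{-1}],\ \ \nu\xi y\text{ lies in the image of }\cH(Y)\to U^{-1}\cH(Y)\}
\]
is an $\F[U]$-submodule of $\F[U,U^{-1}]$. It depends only on the module $\cH(Y)$ and the element $y$, so it is the same in the two theories.

Now work in either theory, and write $F_Z(y)=\eta\Theta$. If $\nu\xi y$ comes from $\cH(Y)$, then its image $\iota(\nu\xi)\eta\Theta$ lies in $\cH(\partial V)=\Lambda(\partial V)\Theta$. Taking the coefficient of $\iota(\nu)\Theta$ shows that $\epsilon(\xi)\epsilon(\eta)\in\F[U]$. On the other hand, every $\mu_j$ bounds in $Q$ and so annihilates $z_Q$. The image of $z_Q$ in the free module $U^{-1}\cH(Y)$ therefore has the form $\nu\xi_0y$, and \eqref{eq:comp} gives $\epsilon(\xi_0)\epsilon(\eta)=1$. It follows that $\epsilon(\eta)$ is a power of $U$ and that
\[
I=\epsilon(\eta)^{-1}\,\F[U].
\]
So $\epsilon(\eta)$ is the same in the two theories, and we may compute it in $HF^-$. There $z_Q$ has degree $\frac12b_1(Y)-n$, while $\nu y$ has degree $\frac12b_1(Y)-n-2m$. Hence $\epsilon(\xi_0)=U^{-m}$ and $\epsilon(\eta)=U^m$.
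\end{proof}

\noindent\emph{Proof of the inequality in Theorem \ref{main2}.}
We prove the following claim, in which the ends need not be simply-connected.
\begin{quote}
For a sphere system of excess $2k$ with $b^+(L)\geq1$, and a characteristic class $K\in L$ with $d(K)\geq k$, we have $SW_{X_0}(K)=SW_{X_1}(K)$.
\end{quote}
Here $d(K)$ is computed on either end, and if $b^+(L)=1$ we use the same chamber of $L$ on both. The claim shows that if the invariants differ, then $k\geq d(K)+1$, as required. We may assume that $d=d(K)$ is even and that $n\geq1$. Note that $K$ is also characteristic in $H_2(M)$. All spin$^c$ structures on submanifolds of $M$ will be restricted from this one.

\smallskip\noindent\bit{Step 1: Ordering the spheres.}
Suppose that $\{1,\dots,n\}$ splits into non-empty sets $I$ and $J$ with $k_{ij}=0$ for all $i\in I$ and $j\in J$. Then the spheres $A_i$ $(i\in I)$ and $B_j$ $(j\in J)$ are pairwise disjoint. Let $X'$ be the result of surgery on all of them. After surgery on the $A_i$ $(i\in I)$ alone, the spheres indexed by $J$ form a system with ends $X_0$ and $X'$. After surgery on the $B_j$ $(j\in J)$ alone, the spheres indexed by $I$ form a system with ends $X'$ and $X_1$. Both systems have the same lattice $L$, fewer spheres, and excess at most $2k$.

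By induction on $n$, we may thus assume that there is no such splitting. This assumption is symmetric in $\bA$ and $\bB$, so it suffices to prove that $SW_{X_1}(K)\neq0$ implies $SW_{X_0}(K)\neq0$.

Choosing the indices one at a time, we can now renumber so that for each $j\geq2$ there is some $i<j$ with $k_{ij}>0$. Put
\[
g_j=\sum_{i\geq j}k_{ij},\qquad m=\sum_j\lceil g_j/2\rceil .
\]
For $j\geq2$ we have $2\lceil g_j/2\rceil\leq g_j+1\leq\sum_ik_{ij}$, while $2\lceil g_1/2\rceil\leq\sum_ik_{i1}+1$. So $2m\leq k+1\leq d+1$, and since $d$ is even,
\begin{equation}\label{eq:m}
2m\leq d .
\end{equation}

\smallskip\noindent\bit{Step 2: Building blocks.}
Choose a disk $D_i\subset A_i$ whose interior contains $A_i\cap\bB$, and let $V_1$ be a regular neighborhood of $\bB\cup D_1\cup\dots\cup D_n$. It is connected by Step 1, and each $D_i$ collapses to a tree through the points of $A_i\cap\bB$. Hence $V_1\cong\natural^n(S^2\times D^2)\,\natural\,\natural^r(S^1\times B^3)$ for some $r$, and surgery on $\bB$ turns $V_1$ into a $1$-handlebody $N_1$.

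For all $i\geq j$, tube $B_j$ along $A_i$, using $k_{ij}$ arcs in $D_i$. This gives disjoint surfaces $\Sigma_j\subset V_1$, where $\Sigma_j$ has genus $g_j$, is homologous to $B_j$, and satisfies
\begin{equation}\label{eq:tri}
|A_j\cap\Sigma_j|=1,\qquad A_i\cap\Sigma_j=\varnothing\quad\text{for }i>j .
\end{equation}

Consider one of these tubes $t$, lying over an arc in $D_i$. Let $a_t$ be its belt circle, which is the normal circle of $A_i$ over the midpoint of the arc. Take a new parallel copy of $B_i$, and tube it along the disks $D_l$ until it meets $\bA$ in a single point, necessarily on $A_i$. Join this point to the midpoint by an arc in $D_i$. Delete a small disk around the point, and attach the normal circle bundle of $A_i$ over the new arc. We obtain a connected oriented surface $T_t\subset V_1$, disjoint from $\bA$, with boundary $a_t$.

Do this for every tube $t$ of every $\Sigma_j$, using distinct parallel copies. The arcs can be chosen to avoid all other intersection points and, apart from the prescribed junctions, each other. This is because at each stage their union is a forest, which does not separate a disk. The complexes
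\[
\Gamma_j=\Sigma_j\cup\bigcup_{t\text{ a tube of }\Sigma_j}T_t
\]
are then embedded and pairwise disjoint.

If an open disk away from the tubes is removed from $\Sigma_j$, then $\Gamma_j$ collapses to a graph. Indeed, the punctured surface collapses to a spine containing the curves $a_t$, and each $T_t$ can then be collapsed from its boundary. The $a_t$ form half of a standard symplectic basis of $\Sigma_j$, and $a_t=\partial T_t$. So a regular neighborhood of $\Gamma_j$ is a block of genus $g_j$.

Join the $\Gamma_j$ by $n-1$ arcs in $V_1-\bA$ to form a connected complex $\Gamma$. A thin regular neighborhood $Q\subset\inte V_1$ of $\Gamma$ is the boundary sum of these blocks, and the pair $Q\subset V_1$ satisfies the hypotheses of Lemma \ref{lem:transfer}.

\smallskip\noindent\bit{Step 3: A second neighborhood of $Q$.}
Let $V_0$ be a regular neighborhood of $\bA\cup\Gamma$ containing $Q$ in its interior. We show that the manifold $N_0$ obtained from $V_0$ by surgery on $\bA$ is a $1$-handlebody.

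The surgery replaces $A_i$ by a circle $\gamma_i$. Thus $N_0$ is a regular neighborhood of the complex obtained by puncturing $\Gamma$ at its intersections with $\bA$, and attaching the boundary of each puncture on $A_i$ to $\gamma_i$ by a homeomorphism. By \eqref{eq:tri}, exactly one sheet is attached to $\gamma_n$, and it belongs to $\Sigma_n$. Starting from this free face, we collapse the punctured $\Gamma_n$ to a graph, as in Step 2. After that, exactly one sheet is attached to $\gamma_{n-1}$, and we collapse the punctured $\Gamma_{n-1}$. Continuing in this way collapses the whole complex to a graph, so $N_0$ is a $1$-handlebody.

The homology of $V_0$ is free, and $H_2(V_0)$ has the basis $A_1,\dots,A_n,\Sigma_1,\dots,\Sigma_n$. Its intersection form is unimodular, so $H_1(\partial V_0)\to H_1(V_0)$ is an isomorphism. Also $K$ restricts to zero on $V_0$ and on $V_1$.

\smallskip\noindent\bit{Step 4: Comparing the invariants.}
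For $i=0,1$, put
\[
E=M-\inte Q,\qquad E_i=M-\inte V_i,\qquad Z_i=V_i-\inte Q .
\]
Then $E=Z_i\cup E_i$ and $X_i=N_i\cup E_i$. As $N_i$ is a $1$-handlebody, $H_1(E_i)=H_1(X_i)=0$. Let $\Theta_i\in\HM_*(\partial V_i)$ be the relative invariant of $N_i$. By Remark \ref{rem:glue}, for every $\xi\in\Lambda(\partial V_i)$,
\begin{equation}\label{eq:eval}
\Phi_{E_i}(\xi\,\Theta_i)=\big(\text{coefficient of }U^{d/2}\text{ in }\epsilon(\xi)\big)\cdot SW_{X_i}(K).
\end{equation}

The images of $H_2(E)$ and $H_2(E_i)$ in $H_2(M)$ contain $L$ and are orthogonal to $\bB$, so they lie in $L\oplus\langle B_1,\dots,B_n\rangle$. Hence $E$, $E_0$ and $E_1$ all have $b^+=b^+(L)$, and a chamber for $L$ determines corresponding chambers for all three. The restriction $H^1(Z_i)\to H^1(\partial V_i)$ is onto, by Step 3 for $i=0$ and by Lemma \ref{lem:transfer} for $i=1$. Remark \ref{rem:glue}(b) therefore gives
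\[
\Phi_{E_0}\circ F_{Z_0}=\Phi_E=\Phi_{E_1}\circ F_{Z_1}.
\]

Let $y\in\HM_*(\partial Q)$ be given by Lemma \ref{lem:transfer} for $Q\subset V_1$. By \eqref{eq:m}, we can evaluate both sides on $U^{d/2-m}y$. By \eqref{eq:eval}, the right side gives $SW_{X_1}(K)$. The left side gives a multiple of $SW_{X_0}(K)$, because $\Theta_0$ generates $\HM_*(\partial V_0)$. So $SW_{X_1}(K)\neq0$ implies $SW_{X_0}(K)\neq0$, which proves the claim. \qed

\smallskip
\noindent\emph{Proof of Corollary \ref{cor1}.}
We have $d(\sigma)=\frac14(n+\sigma^2-9)$. This is an even integer, since $\sigma^2\equiv1-n\pmod 8$. The asserted bound is $2d(\sigma)+2$, so we may assume that $d(\sigma)\geq0$. The reflection $\rho_\sigma$ fixes a vector of positive square, and hence preserves each component of the positive cone. It sends $\sigma$ to $-\sigma$, and $SW^+_X(-\sigma)\neq SW^+_X(\sigma)$ by \eqref{eq:wall}. The inequality of Theorem \ref{main2} now applies to $W_\sigma$ with $K=\sigma$. \qed

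\smallskip
\noindent\emph{Proof of the remaining parts of Theorems \ref{main1} and \ref{main2}.}
In $\CP$, take $c$ general lines through a point and a conic missing that point. After blowing up the point, the lines become disjoint, and each meets the conic twice. Resolving one intersection on each line gives an immersed sphere with $c$ double points in the class $(c+2)h-ce_0$. Its connected sum with $4c+4+s$ further exceptional spheres represents $\sigma_{c,s}$. So $c_{\sigma_{c,s}}\leq c$.

The class $\sigma_{c,s}$ has square $-s$, and it is characteristic because $c$ is odd. Corollary \ref{cor1}, with $n=4c+5+s$, gives $\cC(W_{\sigma_{c,s}})\geq2c$. For $s=2$, Proposition \ref{prop:upper} then shows that
\[
2c\leq\cC(W_{\sigma_{c,2}})\leq2c_{\sigma_{c,2}}\leq2c,
\]
so equality holds throughout. A sphere representing $\sigma_{c,1}$ yields one representing $\sigma_{c,2}$ with the same double points, by connected sum with one more exceptional sphere. Hence $c_{\sigma_{c,1}}=c$ as well. This completes the proof of Theorem \ref{main1}.

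Finally, $d(\sigma_{c,2})=c-1$. So for each even $d\geq0$, the h-cobordism $W_{\sigma_{d+1,2}}$ changes an invariant of dimension $d$ and has complexity exactly $2d+2$. This completes the proof of Theorem \ref{main2}. \qed

\smallskip
\noindent\emph{Proof of Corollary \ref{cor2}.}
Blow up $X$ at $\sigma^2+2$ points, and subtract the new exceptional classes from $\sigma$. This gives a characteristic class $\sigma'$ of square $-2$ with $c_{\sigma'}\leq c_\sigma$. By Proposition \ref{prop:upper} and Corollary \ref{cor1},
\[
2c_\sigma\geq\cC(W_{\sigma'})\geq\tfrac12(n+\sigma^2-5).\qed
\]

\begin{remark*}
Proposition \ref{prop:upper} gives complexity zero when $p=0$ and $q=1$. So if a class of square $-1$ or $-2$ is represented by a sphere with a single negative double point, its reflection is induced by a diffeomorphism. The classes $\sigma_{1,s}$ show that this fails for a single positive double point.

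The restriction to odd $c$ in Theorem \ref{main1} is built into the method. The dimension $d(K)$ is even, so Theorem \ref{main2} only produces lower bounds congruent to $2$ mod $4$.
\end{remark*}

\noindent\bit{Question.} Does $\cC(W_\sigma)\leq2c_\sigma$ also hold when $\sigma^2=\pm1$? Is equality in Theorem \ref{main1}(i) attained for even $c_\sigma$?

\end{document}
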